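\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\LR}[1]{\langle #1\rangle}

\title[An elementary proof for a system of qDNLS]{An elementary proof of
almost critical well-posedness for a system of quadratic derivative
nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation; Well-posedness; Bilinear estimate; Schur's test}

\begin{document}

\begin{abstract}
Hirayama, Kinoshita, and Okamoto (2021) showed that the Colin--Colin system
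with $\alpha=\beta\ne\pm\gamma$ is locally well-posed in $H^s(\R^2)$ for
$s\ge\frac12$ and in $H^s(\R^3)$ for $s>\frac12$. We give a short proof of this
theorem, including the endpoint, which treats all dimensions $d\ge2$ at once.
The angular decompositions and the nonlinear Loomis--Whitney inequality of the
original proof are replaced by expanding a square and applying Schur's test.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\p_t+\beta\Delta)v=-(\nabla\cdot\overline{w})u,\\
(i\p_t+\gamma\Delta)w=\nabla(u\cdot\overline{v}),\\
(u,v,w)|_{t=0}=(u_0,v_0,w_0)\in\h^s(\R^d):=(H^s(\R^d))^{3d}
\end{cases}
\end{equation}
for $\C^d$-valued functions $u,v,w$ of $(t,x)\in\R\times\R^d$, with
$\alpha,\beta,\gamma\in\R\setminus\{0\}$. It comes from the work of Colin and
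Colin \cite{CC} on laser-plasma interaction. Its scaling critical Sobolev index
is $s_c=\frac d2-1$, and its resonances are governed by
\[
\mu:=\beta\gamma-\alpha\gamma-\alpha\beta,\qquad
\kappa:=(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma).
\]

We begin with earlier work. A quadratic nonlinearity containing a derivative can
make a Schr\"odinger equation ill-posed in every Sobolev space (Christ
\cite{Ch}). For \eqref{sys}, the outcome depends on the coefficients. Low
regularity well-posedness for $\kappa\ne0$ is due to Hirayama \cite{Hi} and to
Hirayama and Kinoshita \cite{HK}. If $(\beta+\gamma)(\gamma-\alpha)=0$, then
iteration fails for every $s$ \cite{Hi}; see \cite{HKO22,Ak,KO} for later results
on that case. In the remaining case $\alpha=\beta\ne\pm\gamma$, Hirayama
\cite{Hi} obtained well-posedness for $s>\max\{1,s_c\}$ when $d\ge2$, and showed
that there is no $C^2$ flow map for $s<\frac12$. Hirayama, Kinoshita, and
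Okamoto \cite{HKO} then closed the gap for $d=2,3$, apart from the critical case
$d=3$, $s=\frac12$. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[\cite{HKO} for $d=2,3$; \cite{Hi} for $d\ge4$]\label{main}
Let $d\ge2$, $\alpha=\beta$, and $(\beta+\gamma)(\gamma-\alpha)\ne0$. If
\begin{equation}\label{range}
s\ge\tfrac12\quad\text{and}\quad s>s_c,
\end{equation}
then \eqref{sys} is locally well-posed in $\h^s(\R^d)$. More precisely, there is
$b>\frac12$ such that for every $A>0$ there is $T>0$ with the following property.
Each datum of norm less than $A$ has a unique solution in the space
$\X^{s,b}(T)\subset C([-T,T];\h^s(\R^d))$ of Definition~\ref{space}, and the flow
map on this ball is Lipschitz continuous and real analytic.
\end{thm}

The theorem follows from a bilinear estimate, Proposition~\ref{key} below, whose
difficult part is the low modulation interaction. The proof in \cite{HKO}, which
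is the only one we know of, follows the approach to the Zakharov system in
\cite{BHHT,BH}. It decomposes the interaction according to the angle between two
frequencies, proves two angularly refined bilinear Strichartz estimates, and
applies the nonlinear Loomis--Whitney inequality \cite{BCW,BHT} to the transversal
pieces. The case $d=3$ is reduced to planar estimates by slicing. A physical space
approach to the Zakharov system has since been proposed in \cite{HTZ}, where
\eqref{sys} is not considered.

We instead square the convolution which represents $u\overline v$. The square
contains two pairs of input frequencies with the same output frequency $\xi_3$,
and these pairs differ by a shift $k$. Since $\alpha=\beta$, the vector $\xi_3$
lies in a thin slab orthogonal to $k$. Since $\gamma\ne\pm\alpha$, the resonance
function has a large derivative in the radial direction of $\xi_3$. These two
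facts are enough for Schur's test at each fixed $k$. Apart from the
Cauchy--Schwarz inequality, the only tool is a calculus lemma on quadratic
polynomials. We use no angular decomposition, Loomis--Whitney inequality, linear
Strichartz estimate, or interpolation. The only results quoted are the basic
linear properties of the Fourier restriction norm spaces. The sharper angularly
localized bounds of \cite{HKO} are not needed, and we do not recover them.

Several familiar ideas enter. The reduction to Proposition~\ref{key} is that of
\cite{HKO}. Proposition~\ref{local} is a form of Bourgain's bilinear estimate
\cite{Bo98}, proved by the usual localization to cubes as in \cite{CDKS,Tao}.
Level sets of the resonance function are used systematically in \cite{Tao,COS}.
Expanding the square is the $TT^*$ method, and the orthogonality of $k$ and
$\xi_3$ is the rectangle condition for four-wave Schr\"odinger resonances (see
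\cite{CKSTT}). Sorting pairs of frequencies by their distance is in the spirit of
\cite{TVV}. What we add is Proposition~\ref{res}, which combines these devices to
control the whole low modulation interaction.

The paper \cite{HKO} also contains the following independent result.

\begin{thm}[\cite{HKO}]\label{notC3}
If $d=1$, $\mu>0$, and $s<0$, then \eqref{sys} has no flow map of class $C^3$
near the origin of $\h^s(\R)$.
\end{thm}

We include a proof for completeness. It uses the example of \cite{HKO}, and we
claim nothing new for it.

\medskip
\noindent{\bf Notation.}
We write $\widehat f$ and $\widetilde f$ for the spatial and space-time Fourier
transforms, $\|\cdot\|$ for the norm of $L^2(\R^{1+d})$, and
$\LR{x}=(1+|x|^2)^{1/2}$. Constants implicit in $\lesssim$ and $\sim$ depend only
on $d$, $s$, the coefficients, and fixed exponents. Dyadic numbers are
$1,2,4,\dots$. For a cube $Q$, the concentric cube with three times the side
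length is $3Q$.

Section~\ref{prelim} reduces Theorem~\ref{main} to the bilinear estimates and
proves two elementary lemmas. The bilinear estimates are proved in
Section~\ref{bil}, and Theorem~\ref{notC3} in Section~\ref{third}.

\section{Preliminary}\label{prelim}

In this section and the next, the hypotheses of Theorem~\ref{main} are in force.
Replacing $(u,v,w)$ by $\alpha^{-1}(u,v,w)(\alpha^{-1}t,x)$, we may assume
\[
\alpha=\beta=1,\qquad \gamma=\sigma\in\R\setminus\{0,\pm1\}.
\]

\subsection{Fourier restriction norm spaces}

\begin{defn}[\cite{Bo93}]\label{space}
For $a\ne0$, the space $X^{s,b}_a$ is given by the norm
\[
\|u\|_{X^{s,b}_a}=\|\LR{\xi}^s\LR{\tau+a|\xi|^2}^b\,\widetilde u(\tau,\xi)\|.
\]
Let $X^{s,b}_a(T)$ be the space of restrictions to $[-T,T]\times\R^d$ with the
quotient norm, and put
$\X^{s,b}(T)=X^{s,b}_\alpha(T)^d\times X^{s,b}_\beta(T)^d\times X^{s,b}_\gamma(T)^d$.
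\end{defn}

For $0\le b'<\frac12<b\le1-b'$ and $0<T\le1$, we have the continuous embedding
$X^{s,b}_a(T)\subset C([-T,T];H^s)$ and the linear estimates
\begin{equation}\label{linear}
\begin{split}
\|e^{ita\Delta}\varphi\|_{X^{s,b}_a(T)}&\lesssim\|\varphi\|_{H^s},\\
\Big\|\int_0^te^{i(t-t')a\Delta}F(t')\,dt'\Big\|_{X^{s,b}_a(T)}
&\lesssim T^{1-b-b'}\|F\|_{X^{s,-b'}_a};
\end{split}
\end{equation}
see \cite[Section 2, in particular Lemma 2.1]{GTV}. The nonlinear terms are
controlled as follows.

\begin{prop}\label{key}
There is $b'\in(0,\frac12)$ such that
\begin{align*}
\|v\nabla w\|_{X^{s,-b'}_1}&\lesssim\|v\|_{X^{s,b'}_1}\|w\|_{X^{s,b'}_\sigma},\\
\|u\nabla\overline w\|_{X^{s,-b'}_1}&\lesssim\|u\|_{X^{s,b'}_1}\|w\|_{X^{s,b'}_\sigma},\\
\|\nabla(u\overline v)\|_{X^{s,-b'}_\sigma}&\lesssim\|u\|_{X^{s,b'}_1}\|v\|_{X^{s,b'}_1}
\end{align*}
for all scalar functions $u,v\in X^{s,b'}_1$ and $w\in X^{s,b'}_\sigma$.
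\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, given Proposition~\ref{key}]
Fix $b\in(\frac12,1-b')$. Duhamel's formula for $Z=(u,v,w)$ reads
$Z=Z_{\rm lin}+\mathcal D(Z,Z)$, where $\mathcal D$ is bilinear over $\R$. By
\eqref{linear} and Proposition~\ref{key},
$\|Z_{\rm lin}\|_{\X^{s,b}(T)}\le CA$ and
\[
\|\mathcal D(Z,Z')\|_{\X^{s,b}(T)}
\le CT^{1-b-b'}\|Z\|_{\X^{s,b}(T)}\|Z'\|_{\X^{s,b}(T)}.
\]
If $8C^2AT^{1-b-b'}\le1$, we obtain a contraction on the ball of radius $2CA$.
Its fixed point is Lipschitz in the datum, and it is real analytic by the implicit
function theorem. Any two solutions in $\X^{s,b}(T)$ with the same datum agree,
by the same estimate on successive time intervals whose length depends only on
their norms.
\end{proof}

\subsection{Estimates for the resonance function}

Let $\zeta_j=(\tau_j,\xi_j)\in\R^{1+d}$ satisfy $\zeta_1+\zeta_2+\zeta_3=0$. We
write $\int_*$ for the integral over such triples with respect to any two of the
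variables. Put
\begin{gather*}
\lambda_1=\tau_1+|\xi_1|^2,\qquad\lambda_2=\tau_2-|\xi_2|^2,\qquad
\lambda_3=\tau_3-\sigma|\xi_3|^2,\\
\Phi=\lambda_1+\lambda_2+\lambda_3=|\xi_1|^2-|\xi_2|^2-\sigma|\xi_3|^2,\qquad
m=\min_{j}\LR{\xi_j}.
\end{gather*}
When $\xi_j$ is fixed, one free frequency $x$ remains. We take $x=\xi_3$ if
$j=1,2$, and $x=\xi_1$ if $j=3$. Then $\Phi=\phi_j(x)$, where
\begin{gather*}
\phi_1(x)=a_1|x|^2-2\xi_1\cdot x,\qquad
\phi_2(x)=a_2|x|^2+2\xi_2\cdot x,\\
\phi_3(x)=-2\xi_3\cdot x-(1+\sigma)|\xi_3|^2.
\end{gather*}
Here $a_1=-1-\sigma$ and $a_2=1-\sigma$ are nonzero. We also set $a_3=0$ and
$c_0=\frac12\min\{|a_1|,|a_2|\}$.

\begin{lemm}\label{alg}
Let $j\in\{1,2\}$.
\begin{enumerate}
\item[(i)] We have $|\xi_3|\lesssim|\nabla\phi_j(\xi_3)|+m$.
\item[(ii)] If $|\Phi|\le c_0|\xi_3|^2$, then
$|\xi_3|^2\lesssim|\xi_3\cdot\nabla\phi_j(\xi_3)|$ and $m\sim\LR{\xi_3}$.
\end{enumerate}
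\end{lemm}

\begin{proof}
Part (i) is trivial if $m=\LR{\xi_3}$. Otherwise it follows from
\[
\tfrac12\nabla\phi_1=a_1\xi_3-\xi_1=-\sigma\xi_3+\xi_2,\qquad
\tfrac12\nabla\phi_2=a_2\xi_3+\xi_2=-\sigma\xi_3-\xi_1.
\]
For (ii), note that
\[
\xi_3\cdot\nabla\phi_j(\xi_3)=\Phi+a_j|\xi_3|^2,\qquad
2|\xi_j\cdot\xi_3|=\big|\Phi-a_j|\xi_3|^2\big|.
\]
Both have absolute value at least $c_0|\xi_3|^2$. The second identity thus gives
$|\xi_1|,|\xi_2|\gtrsim|\xi_3|$.
\end{proof}

From now on, $\nu$ is any number with
\begin{equation}\label{nu}
\max\{0,\,d-1-2s\}<\nu<1.
\end{equation}
Such a number exists because $s>s_c$.

\begin{lemm}\label{level}
Let $\phi(x)=a|x|^2+y\cdot x+c$ be a real polynomial on $\R^d$, $J$ an interval,
$B$ a ball of radius $\rho\ge1$, and $E=\{x\in B\mid\phi(x)\in J\}$. Then, for
every unit vector $e$ and every $h>0$,
\begin{align}
\int_E\big(|\nabla\phi|+|a|\rho\big)\,dx&\lesssim|J|\rho^{d-1},\label{level1}\\
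\int_{E\cap\{|e\cdot x|\le h\}}\frac{|x\cdot\nabla\phi|}{\LR{x}^{2s}}\,dx
&\lesssim|J|h\rho^{\nu}.\label{level2}
\end{align}
The constants are independent of $\phi$, $J$, $B$, $e$, and $h$.
\end{lemm}

\begin{proof}
Every line splits into two half-lines on which $\phi$ is monotone. Hence, with the
other coordinates fixed,
\begin{equation}\label{line}
\int_{\{\phi\in J\}}|\p_i\phi|\,dx_i\le2|J|.
\end{equation}
Integrating in the other coordinates and summing over $i$ bounds the first term
of \eqref{level1}. If $a\ne0$, each section of $\{\phi\in J\}$ parallel to the
$(x_1,x_2)$-plane is an annulus or a disc of area at most $\pi|J|/|a|$. This
bounds the second term.

For \eqref{level2}, rotate so that $e=(1,0,\dots,0)$, and use
$|x\cdot\nabla\phi|\le\sum_i|x_i||\p_i\phi|$. Recall that the integral of
$|z|^{\nu-n}$ over any ball of radius $\rho$ in $\R^n$, $n\ge1$, is $O(\rho^\nu)$.

For $i=1$, \eqref{nu} gives $|x_1|\LR{x}^{-2s}\le h|x'|^{\nu-(d-1)}$, where
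$x'=(x_2,\dots,x_d)$. We apply \eqref{line} in $x_1$ and then integrate in $x'$.
For $i\ge2$, let $x''$ consist of the coordinates other than $x_1$ and $x_i$. Then
$|x_i|\LR{x}^{-2s}\le\LR{x}^{1-2s}$, which is at most $1$ if $d=2$, and at most
$|x''|^{\nu-(d-2)}$ if $d\ge3$. We apply \eqref{line} in $x_i$, and then integrate
over $|x_1|\le h$ and, if $d\ge3$, in $x''$. Every term is $O(|J|h\rho^\nu)$.
\end{proof}

\section{Proof of bilinear estimates for $d\ge2$}\label{bil}

We state two propositions in a common setting. Let $L\ge1$, and let
$I_1,I_2,I_3\subset[-L,L]$ be intervals of lengths $\ell_1,\ell_2,\ell_3\ge1$. Put
\[
\ell=\max_j\ell_j,\qquad S_j=\{\zeta_j\mid\lambda_j\in I_j\},\qquad
R=(3L/c_0)^{1/2}.
\]
Thus Lemma~\ref{alg} (ii) applies whenever $\zeta_j\in S_j$ for all $j$ and
$|\xi_3|\ge R$. Let $f_j=f_j(\zeta_j)$ be nonnegative $L^2$ functions vanishing
outside $S_j$.

\begin{prop}\label{local}
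Let $\rho\ge1$, and assume one of the following.
\begin{enumerate}
\item[(a)] Some $f_i$ is supported in $\{|\xi_i|\le\rho\}$.
\item[(b)] $f_3$ is supported in $\{|\xi_3|\ge R\}$, and $f_1$ is supported in
$\R\times B$ for some ball $B$ of radius $\rho$.
\end{enumerate}
Then
\[
\int_*|\xi_3|^{\frac12}f_1f_2f_3
\lesssim\Big(\frac{\rho^{d-1}}{\ell}\Big)^{\frac12}
\prod_{j=1}^3\ell_j^{\frac12}\|f_j\|.
\]
\end{prop}

\begin{prop}\label{res}
If $f_3$ is supported in $\{|\xi_3|\ge R\}$, then for every $r\ge1$,
\[
\int_*\frac{|\xi_3|}{\LR{\xi_3}^s}f_1f_2f_3
\lesssim\Big(\frac{r^{d-1}}{\ell}+\frac{\ell^{1/2}}{r^{1-\nu}}\Big)^{\frac12}
\prod_{j=1}^3\ell_j^{\frac12}\|f_j\|.
\]
\end{prop}

The constants do not depend on $L$ or on the intervals. Both propositions are
proved in Subsection~\ref{keyproofs}. We first deduce the bilinear estimates from
them.

\begin{proof}[Proof of Proposition~\ref{key}]
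By duality, each of the three estimates is a bound for
$\iint u\,\overline v\,\nabla\overline w\,dx\,dt$ in which one factor has Sobolev
index $-s$ and the other two have index $s$. If $\{i,i',j\}=\{1,2,3\}$, then
$m\LR{\xi_j}\le2\LR{\xi_i}\LR{\xi_{i'}}$. By Plancherel's theorem, all three
therefore follow from
\begin{equation}\label{dual}
\int_*\frac{|\xi_3|}{m^s}\prod_{j=1}^3\frac{f_j(\zeta_j)}{\LR{\lambda_j}^{b'}}
\lesssim\prod_{j=1}^3\|f_j\|
\end{equation}
for arbitrary nonnegative $f_j\in L^2$. We shall find $\delta\in(0,1)$ such that
\begin{equation}\label{goal}
\int_*\frac{|\xi_3|}{m^s}f_1f_2f_3\lesssim L^{-\delta}\,\Pi,\qquad
\Pi:=\prod_{j=1}^3L_j^{\frac12}\|f_j\|,
\end{equation}
whenever $f_j$ is supported in $\{|\lambda_j|\le L_j\}$, the $L_j$ are dyadic, and
$L=\max_jL_j$. Since $L^{-\delta}\le(L_1L_2L_3)^{-\delta/3}$, a dyadic
decomposition in each $\LR{\lambda_j}$ then gives \eqref{dual} for
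$\frac12-\frac\delta3<b'<\frac12$.

Take $I_j=[-L_j,L_j]$, and split $f_3$ at $|\xi_3|=R\sim L^{1/2}$.

\medskip
\noindent\underline{Case 1: High modulation, $|\xi_3|<R$}

Here $M\le m<2M$ for some dyadic $M\lesssim L^{1/2}$. On this region
$|\xi_3|m^{-s}\le R^{1/2}M^{-s}|\xi_3|^{1/2}$, and $|\xi_i|\le2M$ for some $i$. By
Proposition~\ref{local} (a) and \eqref{nu}, the contribution to \eqref{goal} is at
most a constant times
\[
\sum_{M\lesssim L^{1/2}}\Big(\frac{RM^{d-1-2s}}{L}\Big)^{\frac12}\Pi
\le\sum_{M\lesssim L^{1/2}}\Big(\frac{RM^{\nu}}{L}\Big)^{\frac12}\Pi
\lesssim L^{-\frac{1-\nu}4}\Pi.
\]

\medskip
\noindent\underline{Case 2: Low modulation, $|\xi_3|\ge R$}

By Lemma~\ref{alg} (ii), we may replace $m$ by $\LR{\xi_3}$.

If $s=\frac12$, then $d=2$ and we may take $\nu=\frac16$. Proposition~\ref{res}
with $r=L^{3/4}$ gives the bound
$(L^{-1/4}+L^{-1/8})^{1/2}\Pi\lesssim L^{-1/16}\Pi$.

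If $s>\frac12$, choose $s'<s$ which still satisfies \eqref{range}. Then
$\LR{\xi_3}^{-s}\le R^{s'-s}\LR{\xi_3}^{-s'}$. Cut each $I_j$ into $2L_j$ unit
intervals, and write $f_j=\sum_nf_{j,n}$ accordingly. Apply
Proposition~\ref{res} to each triple of pieces, with $s'$ in place of $s$ and
$r=\ell=1$. Since $\sum_n\|f_{j,n}\|\le(2L_j)^{1/2}\|f_j\|$, we obtain the bound
$R^{s'-s}\Pi\sim L^{-(s-s')/2}\Pi$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of key propositions}\label{keyproofs}

We first record how to integrate out the time frequency. Fix $\zeta_j$, let $i,i'$
be the other two indices, and put $J=\lambda_j+I_i+I_{i'}$, so that
$|J|=\ell_i+\ell_{i'}$. For a given free frequency $x$, the set of $\tau_i$ with
$\zeta_i\in S_i$ and $\zeta_{i'}\in S_{i'}$ has measure at most
$\min\{\ell_i,\ell_{i'}\}$, and it is empty unless $\phi_j(x)\in J$. Hence, for
$g\ge0$,
\begin{equation}\label{fiber}
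\int g(x)\ee_{S_i}(\zeta_i)\ee_{S_{i'}}(\zeta_{i'})\,d\zeta_i
\le\frac{2\ell_i\ell_{i'}}{|J|}\int_{\{\phi_j\in J\}}g(x)\,dx.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{local}]
One of the three frequencies lies in a ball of radius $\rho$. Cut the other two
into cubes of side $\rho$. Since $\xi_1+\xi_2+\xi_3=0$, each cube of either family
interacts with $O(1)$ cubes of the other. By the Cauchy--Schwarz inequality in the
sum over cubes, we may assume that each $\xi_j$ lies in a ball of radius $O(\rho)$.

Choose $j$ with $\ell_j=\ell$. On the set $\Omega$ where $f_1f_2f_3\ne0$, we have
\[
|\xi_3|\lesssim|\nabla\phi_j|+|a_j|\rho.
\]
For $j=3$, this holds because $\nabla\phi_3=-2\xi_3$. For $j=1,2$, it follows from
Lemma~\ref{alg} (i) in case (a), and from Lemma~\ref{alg} (ii) in case (b). By the
Cauchy--Schwarz inequality, \eqref{fiber}, and \eqref{level1},
\[
\Big(\int_*|\xi_3|^{\frac12}f_1f_2f_3\Big)^2
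\le\|f_i\|^2\|f_{i'}\|^2\int_*\ee_\Omega|\xi_3|f_j^2
\lesssim\ell_i\ell_{i'}\rho^{d-1}\prod_{n=1}^3\|f_n\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res}]
Let $\omega(\zeta_3)=|\xi_3|^2\LR{\xi_3}^{-2s}$ on $S_3\cap\{|\xi_3|\ge R\}$, and
$\omega=0$ elsewhere. By the Cauchy--Schwarz inequality in $\zeta_3$, it is enough
to show that
\begin{equation}\label{square}
\begin{split}
\A(f_1,f_2)&:=\int\omega(\zeta_3)\,(f_1*f_2)(-\zeta_3)^2\,d\zeta_3\\
&\lesssim\ell_1\ell_2\ell_3
\Big(\frac{r^{d-1}}{\ell}+\frac{\ell^{1/2}}{r^{1-\nu}}\Big)\|f_1\|^2\|f_2\|^2.
\end{split}
\end{equation}
For $\eta=(\theta,k)\in\R\times\R^d$, set
\[
F_\eta(\zeta)=f_1(\zeta)f_1(\zeta+\eta),\qquad
G_\eta(\zeta)=f_2(\zeta)f_2(\zeta-\eta).
\]
Expanding the square, we get
\[
\A(f_1,f_2)=\int\Lambda(\eta)\,d\eta,\qquad
\Lambda(\eta):=\int_*\omega(\zeta_3)F_\eta(\zeta_1)G_\eta(\zeta_2).
\]
Below, indicator functions of cubes act on the variable $\xi$.

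\medskip
\noindent\underline{Step 1: Small shifts, $|k|\le r$}

Tile $\R^d$ by cubes $Q$ of side $r$. If $\xi_1\in Q$, then $\xi_1$ and $\xi_1+k$
both lie in $3Q$. All integrands are nonnegative, so
\begin{equation}\label{small}
\int_{|k|\le r}\Lambda(\eta)\,d\eta\le\sum_Q\A(\ee_{3Q}f_1,f_2)
\lesssim\ell_1\ell_2\ell_3\frac{r^{d-1}}{\ell}\|f_1\|^2\|f_2\|^2.
\end{equation}
The last inequality uses $\omega\le|\xi_3|$, which holds since $s\ge\frac12$,
together with Proposition~\ref{local} (b), duality in $f_3$, and the bounded
overlap of the cubes $3Q$.

\medskip
\noindent\underline{Step 2: Large shifts, $\rho/2<|k|\le\rho$ with $\rho=2r,4r,\dots$}

Regarding $\lambda_j$ as a function of $\zeta_j$, we have
\[
\big(\lambda_1(\zeta_1+\eta)-\lambda_1(\zeta_1)\big)
+\big(\lambda_2(\zeta_2-\eta)-\lambda_2(\zeta_2)\big)
=2k\cdot(\xi_1+\xi_2)=-2k\cdot\xi_3.
\]
If $F_\eta(\zeta_1)G_\eta(\zeta_2)\ne0$, the left side has absolute value at most
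$\ell_1+\ell_2$. Thus $\xi_3$ lies in the slab
\begin{equation}\label{slab}
\Big|\frac{k}{|k|}\cdot\xi_3\Big|\le h:=\frac{\ell_1+\ell_2}{\rho}.
\end{equation}

Tile $\R^d$ by cubes of side $\rho$, and fix $\eta$ and two cubes $Q,Q'$ of the
tiling. Define $K(\zeta_1,\zeta_2)=\omega(\zeta_3)$ if $\zeta_1\in S_1$,
$\zeta_2\in S_2$, $\xi_1\in Q$, $\xi_2\in Q'$, and \eqref{slab} holds. Put $K=0$
otherwise. Where $K\ne0$, the frequency $\xi_3$ lies in a fixed ball of radius
$O(\rho)$, and Lemma~\ref{alg} (ii) gives
\[
K\lesssim\frac{|\xi_3\cdot\nabla\phi_j(\xi_3)|}{\LR{\xi_3}^{2s}}
\qquad\text{for both }j=1\text{ and }j=2.
\]
It follows from \eqref{fiber} and \eqref{level2} that
\[
\sup_{\zeta_1}\int K\,d\zeta_2\lesssim\ell_2\ell_3h\rho^\nu,\qquad
\sup_{\zeta_2}\int K\,d\zeta_1\lesssim\ell_1\ell_3h\rho^\nu.
\]
By Schur's test, the $L^2$ operator norm of $K$ is at most a constant times
\[
(\ell_1\ell_2)^{\frac12}\ell_3(\ell_1+\ell_2)\rho^{\nu-1}
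\le2\ell_1\ell_2\ell_3\,\ell^{\frac12}\rho^{\nu-1}=:D_\rho,
\]
where we used $1\le\ell_1,\ell_2\le\ell$. Therefore
\[
\Lambda(\eta)\lesssim D_\rho\sum_{Q,Q'}\|\ee_QF_\eta\|\,\|\ee_{Q'}G_\eta\|.
\]
By Fubini's theorem,
\[
\int_{|k|\le\rho}\|\ee_QF_\eta\|^2d\eta\le\|\ee_{3Q}f_1\|^4,\qquad
\int_{|k|\le\rho}\|\ee_{Q'}G_\eta\|^2d\eta\le\|\ee_{3Q'}f_2\|^4.
\]
The Cauchy--Schwarz inequality in $\eta$ now yields
\[
\int_{\rho/2<|k|\le\rho}\Lambda(\eta)\,d\eta
\lesssim D_\rho\sum_{Q,Q'}\|\ee_{3Q}f_1\|^2\|\ee_{3Q'}f_2\|^2
\lesssim D_\rho\|f_1\|^2\|f_2\|^2.
\]
Since $\nu<1$, we have
$\sum_\rho D_\rho\lesssim\ell_1\ell_2\ell_3\,\ell^{1/2}r^{\nu-1}$. Together with
\eqref{small}, this proves \eqref{square}.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Failure of the third differentiability of the flow map}\label{third}

\begin{proof}[Proof of Theorem~\ref{notC3}]
Put $c=\gamma/\alpha$ and
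\[
c_1=\alpha c^2-\beta(c-1)^2-\gamma=(\alpha-\gamma)\mu/\alpha^2.
\]
We have $c_1\ne0$, because $\alpha=\gamma$ would give $\mu=-\alpha^2<0$. Following
\cite{HKO}, we take, for large $N$,
\[
\widehat{u_0}=\ee_{[cN,cN+1]},\qquad v_0=0,\qquad\widehat{w_0}=\ee_{[N,N+1]}.
\]
This datum has norm comparable to $N^s$. Suppose that there is a $C^3$ flow map
with values in $C([0,T];\h^s(\R))$. Let $u^{(3)}$ be the coefficient of
$\varepsilon^3$ in the first component of the solution with datum
$\varepsilon(u_0,0,w_0)$. Then $\|u^{(3)}(t)\|_{H^s}\lesssim N^{3s}$ for
$0\le t\le T$.

Inserting Duhamel's formula for $v$ into that for $u$, we find, with an absolute
constant $C>0$,
\[
|\widehat{u^{(3)}}(t,\xi)|
=C\Big|\iint_{D_\xi}pq\int_0^te^{it'P}\int_0^{t'}e^{-it''P'}dt''dt'\,dp\,dq\Big|,
\]
where $D_\xi=\{(p,q)\in[N,N+1]^2\mid\xi-p+q\in[cN,cN+1]\}$ and
\[
P=\alpha\xi^2-\beta(\xi-p)^2-\gamma p^2,\qquad
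P'=\alpha(\xi-p+q)^2-\beta(\xi-p)^2-\gamma q^2.
\]
Let $\xi\in[cN,cN+1]$. Then $|D_\xi|\ge\frac12$. On $D_\xi$, both $P$ and $P'$
equal $c_1N^2+O(N)$, while
\[
P-P'=(p-q)\{2\alpha\xi-\alpha(p-q)-\gamma(p+q)\}=O(1).
\]
For $0<t\le1$, the integrand in $(p,q)$ is therefore
\[
\frac{ipq}{P'}\int_0^t\big(e^{it'(P-P')}-e^{it'P}\big)dt'
=\frac{it}{c_1}+O(t^2+N^{-1}).
\]
For a fixed small $t>0$ and all large $N$, we obtain
$\|u^{(3)}(t)\|_{H^s}\gtrsim tN^s$. Since $s<0$, this contradicts the upper bound
as $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} K. Akase,
\emph{Local well-posedness for a system of quadratic derivative nonlinear
Schr\"odinger equations}, SUT J. Math. \textbf{62} (2026), 63--110.

\bibitem{BH} I. Bejenaru and S. Herr,
\emph{Convolutions of singular measures and applications to the Zakharov system},
J. Funct. Anal. \textbf{261} (2011), 478--506.

\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer, and D. Tataru,
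\emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data},
Nonlinearity \textbf{22} (2009), 1063--1089.

\bibitem{BHT} I. Bejenaru, S. Herr, and D. Tataru,
\emph{A convolution estimate for two-dimensional hypersurfaces},
Rev. Mat. Iberoam. \textbf{26} (2010), 707--728.

\bibitem{BCW} J. Bennett, A. Carbery, and J. Wright,
\emph{A non-linear generalisation of the Loomis--Whitney inequality and
applications}, Math. Res. Lett. \textbf{12} (2005), 443--457.

\bibitem{Bo93} J. Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations. I},
Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{Bo98} J. Bourgain,
\emph{Refinements of Strichartz' inequality and applications to 2D-NLS with
critical nonlinearity}, Internat. Math. Res. Notices (1998), no. 5, 253--283.

\bibitem{Ch} M. Christ,
\emph{Illposedness of a Schr\"odinger equation with derivative nonlinearity},
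preprint.

\bibitem{CC} M. Colin and T. Colin,
\emph{On a quasilinear Zakharov system describing laser-plasma interactions},
Differential Integral Equations \textbf{17} (2004), 297--330.

\bibitem{CDKS} J. Colliander, J.-M. Delort, C. Kenig, and G. Staffilani,
\emph{Bilinear estimates and applications to 2D NLS},
Trans. Amer. Math. Soc. \textbf{353} (2001), 3307--3325.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao,
\emph{Resonant decompositions and the $I$-method for cubic nonlinear
Schr\"odinger on $\R^2$}, arXiv:0704.2730.

\bibitem{COS} S. Correia, F. Oliveira, and J. D. Silva,
\emph{Sharp local well-posedness and nonlinear smoothing for dispersive equations
through frequency-restricted estimates}, arXiv:2302.03575.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi, and G. Velo,
\emph{On the Cauchy problem for the Zakharov system},
J. Funct. Anal. \textbf{151} (1997), 384--436.

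\bibitem{Hi} H. Hirayama,
\emph{Well-posedness and scattering for a system of quadratic derivative nonlinear
Schr\"odinger equations with low regularity initial data},
Commun. Pure Appl. Anal. \textbf{13} (2014), 1563--1591.

\bibitem{HK} H. Hirayama and S. Kinoshita,
\emph{Sharp bilinear estimates and its application to a system of quadratic
derivative nonlinear Schr\"odinger equations},
Nonlinear Anal. \textbf{178} (2019), 205--226.

\bibitem{HKO} H. Hirayama, S. Kinoshita, and M. Okamoto,
\emph{Well-posedness for a system of quadratic derivative nonlinear Schr\"odinger
equations in almost critical spaces},
J. Math. Anal. Appl. \textbf{499} (2021), 125028; arXiv:2009.13072.

\bibitem{HKO22} H. Hirayama, S. Kinoshita, and M. Okamoto,
\emph{A remark on the well-posedness for a system of quadratic derivative
nonlinear Schr\"odinger equations},
Commun. Pure Appl. Anal. \textbf{21} (2022), 3309--3334.

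\bibitem{HTZ} X. Hu, L. Tu, and Y. Zhou,
\emph{Physical space proof of bilinear estimates and applications to nonlinear
dispersive equations (II)}, arXiv:2507.01317.

\bibitem{KO} T. Kondo and M. Okamoto,
\emph{Non-existence of solutions to a system of quadratic derivative nonlinear
Schr\"odinger equations}, arXiv:2611.13738.

\bibitem{Tao} T. Tao,
\emph{Multilinear weighted convolution of $L^2$ functions, and applications to
nonlinear dispersive equations}, Amer. J. Math. \textbf{123} (2001), 839--908.

\bibitem{TVV} T. Tao, A. Vargas, and L. Vega,
\emph{A bilinear approach to the restriction and Kakeya conjectures},
J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\end{thebibliography}
\end{document}
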